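\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks,colorlinks=false]{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\St}{St}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
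\newtheorem{example}[theorem]{Example}

\title[On Donkin's filtration conjecture]{On Donkin's $(p,r)$-filtration conjecture in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a simple, simply-connected algebraic group in characteristic $p$, with Coxeter number $h$. Donkin conjectured in 1990 that a $G$-module $M$ has a good $(p,r)$-filtration if and only if $\St_r \otimes M$ has a good filtration. We show that this is false for every $p \geq 11$ and every $r \geq 1$, in all types other than $A_1$, $A_2$, and $B_2$. Thus no lower bound on $p$ makes the conjecture true. We then prove a corrected statement: if $p \geq 3h-4$, then $\St_r \otimes M$ has a good filtration if and only if $M \oplus T$ has a good $(p,r)$-filtration for some tilting module $T$ that is projective over the Frobenius kernel $G_r$. We also give a negative answer to a question of Lin, Nakano, and Drupieski on Frobenius kernels of unipotent groups.
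\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a simple, simply-connected algebraic group $G$ over $k$, split over $\F_p$, with Coxeter number $h$. For $r \geq 1$, write $G_r$ for the $r$-th Frobenius kernel and $\St_r$ for the $r$-th Steinberg module. A finite-dimensional rational $G$-module has a \emph{good filtration} if it is filtered by induced modules $\nabla(\mu)$. It has a \emph{good $(p,r)$-filtration} if it is filtered by modules $L(\lambda) \otimes \nabla(\mu)^{(r)}$ with $\lambda$ a $p^r$-restricted weight. A filtration of the second kind separates the part of a module that is seen by $G_r$ from the part that is seen by $G/G_r$. Good filtrations can be recognized cohomologically, and at MSRI in 1990 Donkin proposed a way to recognize good $(p,r)$-filtrations; see \cite{Andersen:2001} and \cite[\S2.2]{BNPS:2020}.

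\begin{conjecture*}[Donkin]
A finite-dimensional rational $G$-module $M$ has a good $(p,r)$-filtration if and only if $\St_r \otimes M$ has a good filtration.
\end{conjecture*}

Andersen proved the conjecture for $SL_2$, and proved the ``only if'' part for $p \geq 2h-2$ \cite{Andersen:2001}. Bendel, Nakano, Pillen, and Sobaje lowered this bound to $2h-4$ \cite{BNPS:Steinberg}. The ``if'' part contains Jantzen's question of 1980, which asks whether every $\nabla(\mu)$ has a good $(p,r)$-filtration \cite{Jantzen:1980}. For $r=1$, Andersen answered that question affirmatively when $p \geq h(h-2)$ \cite{Andersen:2019}, and Parshall and Scott did so when $p \geq 2h-2$ and Lusztig's character formula holds \cite{Parshall:2015}. Work of Kildetoft and Nakano \cite{Kildetoft:2015} and of Sobaje \cite{Sobaje:2018} tied the conjecture to the Humphreys--Verma problem of lifting projective $G_r$-modules to $G$; for recent work on that problem see \cite{BNPS:IV,Donkin:2026}. Counterexamples to the ``if'' part were found for $p=2$ and $p=3$ in \cite{BNPS:2020,BNPS:II}. They have $p<h$, and they come from irregularities that disappear for large primes. The problem of finding a bound on $p$ beyond which the conjecture holds is raised in \cite[\S2.3]{BNPS:III}.

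We show that there is no such bound. If $G$ is not of type $A_1$, $A_2$, or $B_2$, then the conjecture fails for every $p \geq 11$ and every $r \geq 1$. It fails for every $p \geq 5$ if the Dynkin diagram contains $A_3$ (Theorem \ref{theorem:failure}). In particular it fails for $SL_4$ at all large primes, where Lusztig's formula holds and Jantzen's question has a positive answer. We then identify what is missing from the conjecture. For $p \geq 3h-4$, the module $\St_r \otimes M$ has a good filtration if and only if $M \oplus T$ has a good $(p,r)$-filtration for some $G_r$-projective tilting module $T$ (Theorem \ref{theorem:stable}). It follows that Jantzen's question has a positive answer up to such a summand under a linear bound on $p$. It also follows that good $(p,r)$-filtrations do not pass to direct summands, so that no cohomological vanishing criterion can characterize them. We do not treat the unmodified conjecture in types $A_2$ and $B_2$, and we do not settle Jantzen's question itself.

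Both proofs rest on $G$-modules that are projective over $G_r$. Such modules were studied by Lin and Nakano \cite{Lin:2007} and by Drupieski \cite{Drupieski:2013}, who left open whether the regular module for the Frobenius kernel of a connected unipotent group always has a suitable lift to the whole group. Section \ref{section:unipotent} shows that it need not have any lift.

\subsection{Notation}

We follow \cite{Jantzen:2003}, except that the Weyl and induced modules are written $\Delta(\mu)$ and $\nabla(\mu)$. All modules are rational and finite-dimensional. The simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in Bourbaki, $\alpha_0$ is the highest short root, and $X_r$ is the set of $p^r$-restricted weights. We write $T(\mu)$ for the indecomposable tilting module of highest weight $\mu$, and $\chi(\mu)$ for Weyl's character.

Let $\cF = \cF_r$ be the class of modules with a good $(p,r)$-filtration, and let $\cS = \cS_r$ be the class of modules $M$ for which $\St_r \otimes M$ has a good filtration. The conjecture asserts that $\cF = \cS$. The class of modules with a good filtration is closed under extensions, direct summands, cokernels of injections, tensor products, and restriction to Levi subgroups \cite[II.4.16--4.24]{Jantzen:2003}. Hence $\cS$ is closed under extensions, direct summands, and cokernels of injections, and it contains every module with a good filtration.

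\section{Failure of the filtration conjecture}

\subsection{Lifts of the projective modules}

For $\lambda \in X_r$ set $Q(\lambda) = T(2(p^r-1)\rho + w_0\lambda)$. If $p \geq 2h-4$, then $Q(\lambda)$ restricts to the projective cover of $L(\lambda)$, both over $G_r$ and over the product of $G_r$ with a maximal torus. This is Donkin's Tilting Module Conjecture, proved in this range in \cite[Theorem 1.2.1]{BNPS:III}. Assume in this subsection that $p \geq 2h-4$. We write $\rad$ for the radical over $G_r$, which is a $G$-submodule. Thus $Q(\lambda)/\rad Q(\lambda) \cong L(\lambda)$.

The functor $\Phi_\lambda = \Hom_{G_r}(Q(\lambda),-)^{(-r)}$ is exact and satisfies $\Phi_\lambda(M \otimes V^{(r)}) = \Phi_\lambda(M) \otimes V$. It sends $L(\lambda)$ to $k$ and kills $L(\lambda')$ for all other $\lambda' \in X_r$. By the Lyndon--Hochschild--Serre spectral sequence,
\begin{equation} \label{eq:adjunction}
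\Ext^i_G(Q(\lambda) \otimes V^{(r)},M) \cong \Ext^i_G(V,\Phi_\lambda(M)) \quad \text{for all $i \geq 0$.}
\end{equation}
Part (a) of the next lemma is due to Kildetoft and Nakano \cite[Theorem 9.2.3]{Kildetoft:2015}.

\begin{lemma} \label{lemma:criterion}
Suppose $p \geq 2h-4$.
\begin{enumerate}
\item[(a)] $M \in \cS$ if and only if $\Phi_\lambda(M)$ has a good filtration for every $\lambda \in X_r$.
\item[(b)] $\cF \subseteq \cS$. If $M \in \cS$ and $V$ has a good filtration, then $M \otimes V^{(r)} \in \cS$.
\item[(c)] $\rad Q(\lambda) \in \cS$ for every $\lambda \in X_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A module $N$ has a good filtration if and only if $\Ext^i_G(T,N)=0$ for all $i>0$ and all tilting modules $T$. Indeed, $T(\mu)/\Delta(\mu)$ is filtered by Weyl modules of smaller highest weight, so by induction on $\mu$ this vanishing implies $\Ext^i_G(\Delta(\mu),N)=0$ for all $i>0$. Hence $M \in \cS$ if and only if $\Ext^i_G(\St_r \otimes T,M)=0$ for all $i>0$ and all tilting modules $T$. By \cite[II.E.8--9]{Jantzen:2003}, the indecomposable summands of the modules $\St_r \otimes T$ are exactly the modules $Q(\lambda) \otimes T(\mu)^{(r)}$. Now (a) follows from \eqref{eq:adjunction}, and (b) follows from (a).

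For (c), note that $Q(\lambda) \in \cS$. If $\lambda' \neq \lambda$, then $\Phi_{\lambda'}(\rad Q(\lambda)) = \Phi_{\lambda'}(Q(\lambda))$. Also $\Phi_\lambda(Q(\lambda)) = k \cdot \mathrm{id} \oplus \Phi_\lambda(\rad Q(\lambda))$ as a $G$-module. So (a) applies.
\end{proof}

\subsection{A gluing construction}

Until the proof of Theorem \ref{theorem:failure}, we take $r=1$. The counterexample will contain two composition factors that $\Phi_\lambda$ joins into a single induced module, although they lie in different layers of the radical series over $G_1$. The way we exclude a filtration, by showing that its last step is forced, is taken from the $G_2$ example in \cite{BNPS:2020}.

\begin{proposition} \label{proposition:gluing}
Suppose $p \geq 2h-4$. Let $\lambda \in X_1$, and let $\gamma \neq 0$, $\mu$, and $\mu'$ be dominant weights such that
\begin{enumerate}
\item[(i)] $\nabla(\mu')$ is simple and $\nabla(\mu)/L(\mu) \cong \nabla(\mu')$;
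\item[(ii)] $L(\mu)$ is a quotient of $\nabla(\gamma) \otimes \nabla(\mu')$;
\item[(iii)] $\nabla(\gamma)$ occurs in a good filtration of $\Phi_\lambda(Q(\lambda))$.
\end{enumerate}
Then some module lies in $\cS$ but not in $\cF$.
\end{proposition}

\begin{proof}
Set $Q = Q(\lambda)$ and $L = L(\lambda)$. Since $Q \in \cS$, we may assume that $Q$ has a good $(p,1)$-filtration. Applying $\Phi_\lambda$ and using (iii), we see that one of its factors is $L \otimes \nabla(\gamma)^{(1)}$. All factors are semisimple over $G_1$, so the top factor is $Q/\rad Q = L$. Because $\gamma \neq 0$, some term $K \subseteq \rad Q$ of the filtration therefore maps onto $L \otimes \nabla(\gamma)^{(1)}$. Note that $K \in \cF$.

By (i) there is an exact sequence $0 \to A \to N \to C \to 0$, where
\[
A = L \otimes L(\mu)^{(1)}, \qquad N = L \otimes \nabla(\mu)^{(1)}, \qquad C = L \otimes \nabla(\mu')^{(1)}.
\]
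The module $C$ is simple. The module $A$ is not in $\cS$, because $\Phi_\lambda(A) = L(\mu) \neq \nabla(\mu)$. Set
\[
P = Q \otimes \nabla(\mu')^{(1)}, \qquad K' = K \otimes \nabla(\mu')^{(1)} \subseteq \rad P.
\]
Then $P/\rad P = C$, and both $\rad P$ and $K'$ lie in $\cS$ by Lemma \ref{lemma:criterion}. By (ii) there is a surjective $G$-homomorphism $f: K' \to A$.

Let $E \subseteq P \oplus N$ be the fibre product of $P$ and $N$ over $C$. The kernel of $E \to C$ is $\rad P \oplus A$, and it contains the graph $\Gamma \cong K'$ of $f$. Define
\[
M = E/\Gamma \qquad \text{and} \qquad R = (\rad P \oplus A)/\Gamma,
\]
so that $M/R \cong C$. The module $E$ is an extension of $N$ by $\rad P$, so $E \in \cS$. Since also $\Gamma \in \cS$, we get $M \in \cS$. On the other hand $R \notin \cS$. Otherwise the extension $\rad P \oplus A$ of $R$ by $\Gamma$ would lie in $\cS$, and so would its summand $A$.

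We claim that $R = \rad M$. The map $N \to C$ splits over $G_1$. Hence $E \cong P \oplus A$ over $G_1$, and $\rad E = \rad P \oplus 0$. A $G_1$-homomorphism from $E$ to a semisimple module therefore kills $(x,0)$ for all $x \in \rad P$. If it also kills $\Gamma$, then it kills $(0,f(x))$ for all $x \in K'$, and so it kills $A$. This proves the claim.

Suppose $M$ had a good $(p,1)$-filtration. Its top factor would be a nonzero quotient of the simple module $M/\rad M = C$. The preceding term would then be $R$, giving $R \in \cF \subseteq \cS$, a contradiction.
\end{proof}

\subsection{Groups of rank two and three}

In this subsection, either $G$ has type $A_3$ and $p \geq 5$, or $G$ has type $B_3$, $C_3$, or $G_2$ and $p \geq 11$. In each case $p \geq 2h-4$. We define a simple root $\alpha$ and weights $\mu'$, $\gamma$, $\delta$ by the following table, and we define $\lambda \in X_1$ by $\delta = (p-1)\rho + w_0\lambda$.
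\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
\text{Type} & \alpha & \mu' & \gamma & \delta \\ \hline
A_3 & \alpha_3 & (p-4)\varpi_1 & 2\varpi_1+\varpi_2 & (p-1)\rho \\
B_3 & \alpha_1 & (p-6)\varpi_3 & \varpi_1+\varpi_2 & \frac{p+1}{2}\gamma \\
C_3 & \alpha_2 & (p-6)\varpi_1 & \varpi_1+\varpi_3 & \frac{p+1}{2}\gamma \\
G_2, \ p \equiv 1 \bmod 3 & \alpha_1 & \frac{p-7}{3}\varpi_2 & \varpi_1+\varpi_2 & \frac{p+1}{2}\gamma \\
G_2, \ p \equiv 2 \bmod 3 & \alpha_1 & \varpi_1+\frac{p-8}{3}\varpi_2 & \varpi_1+\varpi_2 & \frac{p+1}{2}\gamma
\end{array}
\]
Let $s_0$ be the reflection in the upper wall of the fundamental alcove, and set $\mu = s_0 \cdot \mu'$ and $\nu = s_0 s_\alpha \cdot \mu'$. Explicitly,
\[
\mu = \mu' + c\alpha_0 \qquad \text{and} \qquad \nu = \mu - a\, s_{\alpha_0}(\alpha),
\]
where $a = \pair{\mu'+\rho}{\alpha^\vee}$ and $c = p - \pair{\mu'+\rho}{\alpha_0^\vee}$. The pair $(a,c)$ is $(1,1)$ in the first three rows, $(1,2)$ in the fourth, and $(2,1)$ in the fifth. So $\mu'$ is in the interior of the fundamental alcove, and $\mu$ and $\nu$ are dominant. Moreover $\nu = \mu'+\gamma$ in the first four rows, and $\nu = \mu'+\gamma-\alpha_1$ in the fifth.

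\begin{lemma} \label{lemma:weights}
Conditions \textup{(i)} and \textup{(ii)} of Proposition \ref{proposition:gluing} hold.
\end{lemma}

\begin{proof}
We use Jantzen's sum formula \cite[II.8.19]{Jantzen:2003}. The module $\nabla(\mu')$ is simple. Exactly one hyperplane separates $\mu$ from the fundamental alcove, and the sum for $\mu$ equals $\chi(\mu')$. This gives (i). Exactly two hyperplanes separate $\nu$ from the fundamental alcove, and both have the form $\pair{x+\rho}{\beta^\vee}=p$. The corresponding reflections are $s_0$ and $s_0s_\alpha s_0$, so the sum for $\nu$ equals
\[
\chi(s_\alpha \cdot \mu') + \chi(\mu) = \chi(\mu) - \chi(\mu') = \ch L(\mu).
\]
Hence $\nabla(\nu)/L(\nu) \cong L(\mu)$.

It remains to see that $\nabla(\nu)$ is a quotient of $\nabla(\gamma) \otimes \nabla(\mu')$. This tensor product has a good filtration, so the assertion is clear when $\nu$ is its highest weight. In the fifth row, its only weight larger than $\nu$ is $\nu+\alpha_1$, and its $\nu$-weight space has dimension $2$. So it has a quotient that is an extension of $\nabla(\nu+\alpha_1)$ by $\nabla(\nu)$. Since $\pair{\nu+\alpha_1+\rho}{\alpha_1^\vee} = 3 \not\equiv 1 \bmod p$, these two weights are not strongly linked. The extension therefore splits \cite[II.6.20]{Jantzen:2003}.
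\end{proof}

\begin{lemma} \label{lemma:multiplicity}
Condition \textup{(iii)} of Proposition \ref{proposition:gluing} holds.
\end{lemma}

\begin{proof}
The highest weight of $Q(\lambda)$ is $(p-1)\rho+\delta$. Write $\ch Q(\lambda) = \ch \St_1 \cdot \sum_\eta b_\eta e^\eta$. The integers $b_\eta$ are nonnegative and invariant under the Weyl group $W$. We have $b_\delta = 1$, and $b_\eta = 0$ unless $\eta$ lies in the convex hull of $W\delta$. We use the following result of Sobaje \cite[Theorem 1.1]{Sobaje:2021}: if a dominant weight $\eta$ is obtained from $\delta$ by a sequence of reflections in hyperplanes $\pair{x}{\beta^\vee} = mp$, each of which lowers the weight, then $b_\eta>0$.

The baby Verma module $\widehat{Z}_1((p-1)\rho+\eta)$ has character $\ch \St_1 \cdot e^\eta$. So Brauer--Humphreys reciprocity \cite[II.11.4]{Jantzen:2003} gives
\begin{equation} \label{eq:reciprocity}
[\widehat{Z}_1((p-1)\rho+\eta) : \widehat{L}_1(\lambda+p\xi)] = b_{\eta-p\xi}
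\end{equation}
for all weights $\eta$ and $\xi$. Consequently the $\xi$-weight space of $\Phi_\lambda(Q(\lambda))$ has dimension $\sum_\eta b_\eta b_{\eta-p\xi}$.

Suppose first that $G$ has type $B_3$, $C_3$, or $G_2$. Then $w_0=-1$, and $\gamma = \sum_i m_i\beta_i$ for pairwise orthogonal positive roots $\beta_i$ and positive integers $m_i$. In the three types, respectively,
\[
\gamma = (\epsilon_1+\epsilon_3)+(\epsilon_1-\epsilon_3)+\epsilon_2, \qquad
\gamma = (2\epsilon_1)+(\epsilon_2+\epsilon_3), \qquad
\gamma = (3\alpha_1+\alpha_2)+2(\alpha_1+\alpha_2).
\]
We have $\pair{\delta}{\beta_i^\vee} = m_i(p+1)$. Reflecting successively in the hyperplanes $\pair{x}{\beta_i^\vee}=m_ip$ therefore lowers $\delta$ to the dominant weight $\delta-\gamma = p\gamma - \delta$. Hence $b_{\delta-p\gamma} = b_{p\gamma-\delta} > 0$, and $\gamma$ is a weight of $\Phi_\lambda(Q(\lambda))$. Every weight $\xi$ of this module satisfies $p\xi \leq 2\delta = (p+1)\gamma$. If $\xi \geq \gamma$, then $0 \leq p(\xi-\gamma) \leq \gamma$. The coefficients of the simple roots in $\gamma$ are at most $5$, so $\xi=\gamma$. Thus $\gamma$ is a maximal weight, and $\nabla(\gamma)$ occurs.

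Now suppose that $G$ has type $A_3$. The module $Q(\lambda)$ maps onto $\nabla((p-1)\rho+\delta)$, and the kernel has a good filtration. By Lemma \ref{lemma:criterion}, it is enough to show that $\nabla(\gamma)$ occurs in $\Phi_\lambda(\nabla((p-1)\rho+\delta))$. Inducing a composition series of $\widehat{Z}'_1((p-1)\rho+\delta)$ to $G$ and taking Euler characteristics \cite[II.9.14--9.16]{Jantzen:2003}, we obtain from \eqref{eq:reciprocity} that
\[
\ch \Phi_\lambda(\nabla((p-1)\rho+\delta)) = \sum_\xi b_{\delta-p\xi}\, \chi(\xi).
\]
So the multiplicity of $\nabla(\gamma)$ is $\sum_{w \in W} (-1)^{\ell(w)} b_{\delta - p(w \cdot \gamma)}$. If $w \neq 1$, then $\pair{w \cdot \gamma}{\alpha_i^\vee} \leq -2$ for some $i$, and hence
\[
\pair{\delta - p(w \cdot \gamma)}{\alpha_i^\vee} \geq 3p-1 > 3(p-1) = \pair{\delta}{\alpha_0^\vee}.
\]
The corresponding term is therefore zero, and the multiplicity equals $b_{\delta-p\gamma}$. In the standard coordinates, $\delta-p\gamma = \frac12(-p-3,\,p-1,\,p+1,\,3-p)$. Its dominant conjugate is $\eta = \varpi_1+(p-2)\varpi_2+3\varpi_3$. Reflection in $\pair{x}{\alpha_0^\vee}=2p$ lowers $\delta$ to $2\varpi_1+(p-1)\varpi_2+2\varpi_3$, and reflection in $\pair{x}{(\alpha_1+\alpha_2)^\vee}=p$ lowers this weight to $\eta$. Hence $b_{\delta-p\gamma} = b_\eta > 0$.
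\end{proof}

\subsection{Counterexamples in general}

To pass to groups of larger rank, we induce from a parabolic subgroup. The last paragraph of the next proof is the truncation argument of \cite[\S2]{BNPS:II}. The lemma needs no assumption on $p$.

\begin{lemma} \label{lemma:Levi}
Let $J$ be a connected set of simple roots, and let $H$ be the derived group of the Levi subgroup $L_J$. If some $H$-module lies in $\cS_1$ but not in $\cF_1$, then the same is true of some $G$-module.
\end{lemma}

\begin{proof}
Let $N$ be such an $H$-module. Passing to a summand, we may assume that $N$ is indecomposable. The center of $H$ then acts by a character, so $N$ extends to an $L_J$-module whose weights lie in a single coset $\xi_0+\Z J$. Twist $N$ by a character of $L_J$ that is sufficiently large on the simple coroots outside $J$. Inflate it to the parabolic subgroup $P_J$ containing the negative Borel subgroup, and set $M = \ind_{P_J}^G N$.

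The $P_J$-module $\St_1$ has a filtration whose factors are inflations of $L_J$-summands of $\St_1$. Over $H$, each factor is a tilting module that is projective over $H_1$. By \cite[II.E.8]{Jantzen:2003}, it is a summand of the tensor product of the Steinberg module for $H$ with a tilting module. Hence $\St_1 \otimes N$ is filtered by induced modules $\nabla_J(\xi)$ for $L_J$, and by the choice of the twist every such $\xi$ is dominant for $G$. We have $\ind_{P_J}^G \nabla_J(\xi) = \nabla(\xi)$, and the higher derived functors vanish by Kempf's theorem. So $\St_1 \otimes M \cong \ind_{P_J}^G(\St_1 \otimes N)$ has a good filtration.

For a $G$-module $V$, let $V'$ be the sum of the weight spaces of $V$ for the weights in $\xi_0+\Z J$. This defines an exact functor to $L_J$-modules. Restricting sections to the big cell shows that every weight of $M$ is at most some weight of $N$, and that the evaluation map $M' \to N$ is injective. It is also surjective, since after a large twist the vector bundle attached to $N$ is generated by its global sections. Now let $V = L(\lambda') \otimes \nabla(\xi)^{(1)}$ be a subquotient of $M$, with $\lambda' \in X_1$. If $\lambda'+p\xi \notin \xi_0+\Z J$, then $V'=0$. Otherwise $V' \cong L_J(\lambda') \otimes \nabla_J(\xi)^{(1)}$, where $L_J(\lambda')$ is the simple $L_J$-module of highest weight $\lambda'$ \cite[II.5.21]{Jantzen:2003}. A good $(p,1)$-filtration of $M$ would thus give one of $N$ over $H$. So $M \notin \cF_1$.
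\end{proof}

\begin{theorem} \label{theorem:failure}
Suppose that $G$ is not of type $A_1$, $A_2$, or $B_2$, and that $p \geq 11$; or that the Dynkin diagram of $G$ has a subdiagram of type $A_3$, and that $p \geq 5$. Then for every $r \geq 1$ there exists a finite-dimensional rational $G$-module $M$ such that $\St_r \otimes M$ has a good filtration, but $M$ has no good $(p,r)$-filtration.
\end{theorem}

\begin{proof}
Every connected Dynkin diagram other than $A_1$, $A_2$, and $B_2$ has a subdiagram of type $A_3$, $B_3$, $C_3$, or $G_2$. So for $r=1$ the theorem follows from Proposition \ref{proposition:gluing} and Lemmas \ref{lemma:weights}--\ref{lemma:Levi}.

Let $M_1$ be a counterexample for $r=1$. For $r>1$ set $M = \St_{r-1} \otimes M_1^{(r-1)}$. Then
\[
\St_r \otimes M \cong \St_{r-1} \otimes \bigl(\St_{r-1} \otimes (\St_1 \otimes M_1)^{(r-1)}\bigr),
\]
which has a good filtration by \cite[II.3.19]{Jantzen:2003}. Every subquotient of $M$ is a direct sum of copies of $\St_{r-1}$ over $G_{r-1}$. So each factor in a good $(p,r)$-filtration of $M$ would have the form $\St_{r-1} \otimes (L(\lambda') \otimes \nabla(\xi)^{(1)})^{(r-1)}$ with $\lambda' \in X_1$. Applying the exact functor $\Hom_{G_{r-1}}(\St_{r-1},-)$ and untwisting would give a good $(p,1)$-filtration of $M_1$, which does not exist.
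\end{proof}

Together with the examples for $p=2$ and $p=3$ in \cite{BNPS:2020,BNPS:II}, this shows that the conjecture fails in every positive characteristic.

\section{The filtration conjecture up to projective summands}

\subsection{Approximations}

In this section $r \geq 1$ is arbitrary and $p \geq 3h-4$, so Lemma \ref{lemma:criterion} applies. If $L(\lambda') \otimes L(\xi)^{(r)}$ is a composition factor of $Q(\lambda)$, with $\lambda' \in X_r$, then $p^r\pair{\xi}{\alpha_0^\vee} \leq 2(p^r-1)(h-1)$. Hence $\pair{\xi+\rho}{\alpha_0^\vee} \leq 3h-4 \leq p$, and $L(\xi)=\nabla(\xi)$. It follows that
\begin{equation} \label{eq:radical}
\rad Q(\lambda) \in \cF \quad \text{for all $\lambda \in X_r$.}
\end{equation}

Let $\cX$ be the class of modules filtered by the modules $Q(\lambda) \otimes \Delta(\mu)^{(r)}$. By \eqref{eq:adjunction} and Lemma \ref{lemma:criterion},
\begin{equation} \label{eq:orthogonal}
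\Ext^i_G(X,M) = 0 \quad \text{for all $i>0$, $X \in \cX$, and $M \in \cS$.}
\end{equation}
Let $\cY \subseteq \cS$ be a class of modules that is closed under extensions. Write $\cA(\cY)$ for the class of modules $M$ admitting an exact sequence $0 \to M \to Y \to X \to 0$ with $Y \in \cY$ and $X \in \cX$. The next lemma is a standard step in the approximation theory of Auslander and Buchweitz \cite{Auslander:1989}.

\begin{lemma} \label{lemma:extensions}
The class $\cA(\cY)$ is closed under extensions.
\end{lemma}

\begin{proof}
Let $0 \to M' \to M \to M'' \to 0$ be exact. Suppose $M' \subseteq Y'$ and $M'' \subseteq Y''$, where $Y',Y'' \in \cY$ and the quotients $X',X''$ lie in $\cX$. Since $\Ext^2_G(X'',Y')=0$ by \eqref{eq:orthogonal}, the image of the class of $M$ in $\Ext^1_G(M'',Y')$ lifts to $\Ext^1_G(Y'',Y')$. The resulting extension $Y$ of $Y''$ by $Y'$ contains $M$, and $Y/M$ is an extension of $X''$ by $X'$.
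\end{proof}

\begin{proposition} \label{proposition:approximation}
Every finite-dimensional rational $G$-module lies in $\cA(\cF)$.
\end{proposition}

\begin{proof}
For a module $V$, let $d(V)$ be the least $d \geq 0$ such that $\Ext^i_G(\Delta(\mu),V)=0$ for all $i>d$ and all $\mu$. This is the good filtration dimension of $V$, and it is finite. By Lemma \ref{lemma:extensions}, it suffices to prove that $M = L(\lambda) \otimes V^{(r)}$ lies in $\cA(\cF)$ for all $\lambda \in X_r$ and all $V$. We argue by induction on $d(V)$. If $d(V)=0$, then $M \in \cF$.

Suppose $d(V)>0$. By Ringel's approximation theorem \cite{Ringel:1991}, applied to a generalized Schur algebra of $G$, there is an exact sequence $0 \to V \to V_1 \to D \to 0$ in which $V_1$ has a good filtration and $D$ has a Weyl filtration. Then $d(D) = d(V)-1$. Let $E$ be the fibre product of $L(\lambda) \otimes V_1^{(r)}$ and $Q(\lambda) \otimes D^{(r)}$ over $L(\lambda) \otimes D^{(r)}$. There are exact sequences
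\begin{gather}
0 \to M \to E \to Q(\lambda) \otimes D^{(r)} \to 0, \label{eq:first} \\
0 \to \rad Q(\lambda) \otimes D^{(r)} \to E \to L(\lambda) \otimes V_1^{(r)} \to 0. \label{eq:second}
\end{gather}
By \eqref{eq:radical}, the first term of \eqref{eq:second} is filtered by modules $L(\lambda') \otimes (\nabla(\xi) \otimes D)^{(r)}$ with $\lambda' \in X_r$. Tensor products of Weyl modules have Weyl filtrations, so $d(\nabla(\xi) \otimes D) \leq d(D) < d(V)$. The last term of \eqref{eq:second} lies in $\cF$. By induction and Lemma \ref{lemma:extensions}, we conclude that $E \in \cA(\cF)$. Choose $F \in \cF$ containing $E$ with $F/E \in \cX$. By \eqref{eq:first} we have $E/M \in \cX$, and hence $F/M \in \cX$.
\end{proof}

\subsection{The corrected conjecture}

\begin{theorem} \label{theorem:stable}
Suppose $p \geq 3h-4$, and let $r \geq 1$. The following are equivalent for a finite-dimensional rational $G$-module $M$.
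\begin{enumerate}
\item[(a)] $\St_r \otimes M$ has a good filtration.
\item[(b)] $M$ is a direct summand of a module with a good $(p,r)$-filtration.
\item[(c)] $M \oplus T$ has a good $(p,r)$-filtration for some tilting module $T$ that is projective over $G_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Lemma \ref{lemma:criterion}. Assume (a). Proposition \ref{proposition:approximation} gives an exact sequence $0 \to M \to F \to X \to 0$ with $F \in \cF$ and $X \in \cX$. It splits by \eqref{eq:orthogonal}. Thus $M \oplus X \in \cF$, and in particular $X \in \cS$.

Let $\cT \subseteq \cS$ be the class of tilting modules that are projective over $G_r$. It is closed under extensions and direct summands. The module $Q(\lambda) \otimes \Delta(\mu)^{(r)}$ embeds in $Q(\lambda) \otimes T(\mu)^{(r)} \in \cT$ with cokernel in $\cX$. So $\cX \subseteq \cA(\cT)$ by Lemma \ref{lemma:extensions}, and $X$ embeds in a member of $\cT$ with cokernel in $\cX$. Since $X \in \cS$, this embedding splits by \eqref{eq:orthogonal}. Hence $X \in \cT$, which proves (c).
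\end{proof}

The module $T$ in (c) is also projective over the finite group $G(\F_{p^r})$, by \cite{Drupieski:2013}. So passing from $M$ to $M \oplus T$ changes nothing in the stable module category of either $G_r$ or $G(\F_{p^r})$.

\begin{corollary}
Suppose $p \geq 3h-4$, and let $r \geq 1$.
\begin{enumerate}
\item[(a)] For each dominant weight $\mu$, there is a $G_r$-projective tilting module $T$ such that $\nabla(\mu) \oplus T$ has a good $(p,r)$-filtration.
\item[(b)] If $G$ is not of type $A_1$, $A_2$, or $B_2$, then $\cF_r$ is not closed under direct summands. In particular, $\cF_r$ is not the common kernel of any family of additive functors.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because $\nabla(\mu) \in \cS$. In part (b) we have $h \geq 4$, so $p \geq 11$. The module of Theorem \ref{theorem:failure} is then not in $\cF_r$, but it is a summand of a member of $\cF_r$.
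\end{proof}

\section{Failure of lifting for unipotent groups} \label{section:unipotent}

The preceding sections depend on lifting projective $G_r$-modules to $G$. Let $U$ now be a connected unipotent group defined over $\F_q$, where $q=p^r$. Drupieski \cite[\S2.5]{Drupieski:2013}, following Lin and Nakano \cite[Conjecture 2.4]{Lin:2007}, asked whether the regular module $\ind_1^{U_r}(k)$ always extends to a rational $U$-module that is projective over $U(\F_q)$. The answer is negative for every $p$ and $r$.

\begin{example}
Let $U$ be the affine plane with the multiplication
\[
(x,z)(x',z') = (x+x',\ z+z'+x^p x'^{\,p^2}).
\]
This is a central extension of $\G_a$ by $\G_a$, defined over $\F_p$. Let $\lambda_i \in \opH^1(\G_a,k)$ be the class of $x \mapsto x^{p^i}$. The products $\lambda_i\lambda_j$ with $i<j$ are linearly independent \cite[I.4.27]{Jantzen:2003}. By the five-term exact sequence, the kernel of the inflation map $\opH^2(\G_a,k) \to \opH^2(U,k)$ is spanned by the transgressions of the homomorphisms $z \mapsto z^{p^i}$. Up to sign, these are the classes $\lambda_{i+1}\lambda_{i+2}$ with $i \geq 0$. So $\lambda_0\lambda_1$ is nonzero in $\opH^2(U,k)$, while its pullback $\lambda_r\lambda_{r+1}$ along the $r$-th Frobenius morphism is zero. In other words, the inflation map $\opH^2(U/U_r,k) \to \opH^2(U,k)$ is not injective.

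Suppose that a rational $U$-module $M$ restricts to $\ind_1^{U_r}(k)$. Then $M^{U_r} = k$, and $\opH^i(U_r,M)=0$ for $i>0$. By the Lyndon--Hochschild--Serre spectral sequence, the composite
\[
\opH^2(U/U_r,k) \to \opH^2(U,k) \to \opH^2(U,M)
\]
is an isomorphism, a contradiction. Hence $\ind_1^{U_r}(k)$ does not extend to a rational $U$-module at all.
\end{example}

\end{document}
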